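# The exact price of anarchy of reserve-price competition for autobidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Advertising channels set reserve prices selfishly while autobidders optimize across them. Aggarwal, Perlroth and Zhao bounded the resulting revenue loss by O(log η_T + log η_β), where η_T and η_β are the spreads of the bidders' targets and budget fractions. Their bound assumes one constraint per bidder and no publisher floors. We show that the worst-case loss is exactly 4 + ln η_T + ln η_β, and we give the exact value with floors. For bidders having a budget and a target simultaneously, we prove the same bound up to an additive constant. We also show that coordinated channels need no dependence on η_β at all.

## 1. Previous results

Aggarwal, Perlroth and Zhao [APZ] introduced this game. Without publisher floors, they proved that every mixed Nash equilibrium earns at least a fraction

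$$\frac{1-\varepsilon}{3+2\max\{1,\lceil\log_2\eta_T\rceil\}+2\max\{1,\lceil\log_2\eta_\beta\rceil\}}\tag{1}$$

of the optimal liquid welfare, and of the revenue of coordinated channels (their Theorems 2 and 3). With arbitrary floors the fraction can tend to zero (their Theorem 6).

To my knowledge these are the best known bounds. Later work treats the advertiser's multi-channel problem [DGJLM], competition in auction formats [APSZ], single-seller pricing [CIS], and posted-price competition under a different solution concept [CGHS].

[APZ] also state that the dependence on η_β is necessary. Their examples (Proposition 3 and the budget instance of Theorem 4, in the arXiv version) do not establish this. In both, one channel can collect essentially all budgets by posting a high reserve, because bidders buy fractions of impressions. Theorem 3 below shows that this dependence disappears for coordinated channels and is real for competing ones.

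## 2. Model and new results

**Bidders.** Finitely many divisible impressions are partitioned among channels as I₁,…,I_K. There are finitely many bidders. Bidder j has values v_{ji} ≥ 0, with V_j = Σ_i v_{ji} > 0. For a fractional allocation y, write v_j(y) = Σ_i v_{ji}y_{ji}.

A *value maximizer* has a target T_j and a budget B_j in (0,∞], at least one of them finite. A constraint with an infinite parameter is void and never tight. A *quasi-linear* (QL) bidder has T_j = 1 and B_j = ∞. An instance is *single-constraint* if no bidder has both parameters finite. This is the setting of [APZ].

Put β_j = B_j/V_j and θ_j = min{T_j, β_j}. Let η_T = T_max/T_min, taken over the finite targets of value maximizers. Let η_β = β_max/β_min, taken over the finite β_j. Terms belonging to an empty class are omitted.

**Auctions.** Channel k posts a reserve r_k per unit of value. Impression i ∈ I_k has a publisher floor p_i ≥ 0 and threshold ρ_i = max{r_k, p_i}. Bidder j bids α_j v_{ji}.

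Among bidders with v_{ji} > 0, those with α_j > ρ_i participate, those with α_j < ρ_i do not, and those with α_j = ρ_i may do either. A highest participant j wins. She pays the larger of ρ_i v_{ji} and the highest other participating bid. An *outcome* is, for each impression, a distribution over such choices of participants and winner. It gives an allocation x and payments P_j. A *unit price* is a price per unit of value.

A *bidding equilibrium* consists of multipliers α and an outcome satisfying:

- **(E1)** QL bidders have α_j = 1. All bidders have P_j ≤ B_j and P_j ≤ T_j v_j(x).
- **(E2)** Each value maximizer is *exhausted* (P_j = B_j), *target-tight* (P_j = T_j v_j(x)), or *sated* (she gets all of every impression she values).
- **(E3)** If α_j < T_j < ∞, then j is exhausted.

An *APZ equilibrium* is the special case used in [APZ]. There, all bidders with α_j = ρ_i participate whenever i is sold, and each value maximizer's bundle is optimal at the prices she faces.

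The wider notion is needed because APZ equilibria can fail to exist. Take one impression with reserve 1/2, a QL bidder of value 1, and a bidder with value 10 and budget 1. The latter must buy exactly 1/5, yet her bid excludes the QL bidder, and the impression must be fully sold. Bidding equilibria always exist (Lemma 1). **Our upper bounds hold for all bidding equilibria, and our lower bounds use only APZ equilibria**, so the results hold under both definitions.

**The channels' game.** As in [APZ], reserves come from a finite grid, and an arbitrary bidding equilibrium is selected for each profile r. Fix 0 < ε < 1/2. We assume that the grid contains 0 and is fine: for each

$$s\in[T_{\min}/e,\,T_{\max}]\cup\{1\}\cup[\beta_{\min},\,2\beta_{\max}],$$

the largest grid point s⁻ < s satisfies s⁻ ≥ (1−ε)s.

Let Rev_k(r) be channel k's revenue, let Rev = Σ_k Rev_k, and let OPT = max_r Rev(r). A distribution over profiles is a *coarse correlated equilibrium* (CCE) if no channel gains in expectation by switching to a fixed reserve. Mixed Nash equilibria are CCEs. We write R for the expected total revenue of a CCE.

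**Benchmark.** Let W be the maximum of Σ_j π_j over allocations y and payments π with

$$\sum_i p_iv_{ji}y_{ji}\le\pi_j\le\min\{B_j,\;T_jv_j(y)\},$$

where QL bidders receive only impressions with p_i ≤ 1. Every bidding equilibrium is feasible here, so OPT ≤ W. Without floors, W is at least the optimal liquid welfare of [APZ].

**Floor gap.** An instance has *gap* δ ∈ (0,∞] if, whenever v_{ji} > 0:

- p_i ∉ [T_j, (1+δ)T_j) if j is a value maximizer with a finite target;
- p_i ≠ 1 if j is QL.

Instances without floors have gap ∞.

> **Theorem 1 (exact price of anarchy).** Let
> $$\Lambda=(1+1/\delta)(1+\ln\eta_T)+3+\ln\eta_\beta .$$
> In a single-constraint instance with gap δ, every CCE has R ≥ (1−ε)W/Λ.
>
> Conversely, for all η_T, η_β ≥ 1 and δ ∈ (0,∞], there are such instances, selections of APZ equilibria, and pure Nash equilibria with OPT/R arbitrarily close to Λ or larger. The grid can be arbitrarily fine, and no floors are used if δ = ∞.

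Thus, as ε → 0, the price of anarchy without floors is exactly **1/(4 + ln η_T + ln η_β)**. This improves (1) for all parameter values, asymptotically by the factor 2/ln 2 ≈ 2.89. Letting δ → 0 recovers the negative result of [APZ], with its exact rate.

> **Theorem 2 (simultaneous constraints).** Without floors, and allowing every value maximizer to have both a budget and a target, every CCE has
> $$R\ge\frac{(1-\varepsilon)W}{10+\ln\eta_T+\ln\eta_\beta}.$$

By Theorem 1, this denominator is optimal up to an additive 6. I know of no earlier bound for this setting.

> **Theorem 3 (the role of η_β).** Suppose there are no floors.
>
> (a) In single-constraint instances, OPT ≥ (1−ε)W/(3 + ln η_T).
>
> (b) Suppose all bidders have only budgets and there are K ≥ 2 channels. Put q = K/(K−1) and κ = K ln q. Every CCE satisfies
> $$(1-\varepsilon)W\le\Big(1+\frac{1+\ln(q\eta_\beta)}{\kappa}\Big)R .$$
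> For all large η there is an instance with η_β ≤ η which, under *every* selection, has a pure Nash equilibrium with
> $$\frac{\mathrm{OPT}}{R}\ge\frac{\ln\eta-\ln\ln\eta-\ln(K+1)-2}{\kappa}.$$

**Sources of the methods.** Budget fractions and the use of safe reserve deviations are due to [APZ]. Averaging over equal-revenue prices is standard, and arguing profile by profile follows the smoothness method [R]. The main new tool is Lemma 4. It adapts the Eisenberg–Gale dual for first-price pacing [C+] to discontinuous eligibility, and uses it to control second-price equilibria after every unilateral deviation.

## 3. Preliminaries

**Lemma 1.** Every reserve profile has a bidding equilibrium.

*Proof.* As in [CKSS, LT], tie-breaking is part of the fixed point. Fix the QL multipliers at 1 and let the others range over [0,M], with M large. Define

$$e_j=\min\{B_j-P_j,\;T_jv_j(x)-P_j+(T_j-\alpha_j)_+\},$$

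omitting void terms. Update α_j to the projection of α_j + e_j onto [0,M], and update the outcome to any outcome admissible for α. Each choice of participants and winner is admissible on a closed set of α, and its payment is continuous in α. Kakutani's theorem therefore gives a fixed point.

If α_j = 0 then e_j > 0, which is impossible at a fixed point. So e_j ≥ 0, with equality unless α_j = M. Together with P_j ≤ α_j v_j(x), this gives (E1), (E3), and also (E2) when α_j < M.

Suppose α_j = M and j loses part of an impression i that she values. Then another bidder bids at least Mv_{ji}. For large M both always participate, so i yields at least Mv_{ji} > W. This is impossible, so j is sated. ∎

**Lemma 2.** In a bidding equilibrium:

(a) If v_{ji} > 0 and α_j > ρ_i, then i is fully sold, and every winner other than j bids and pays at least α_j v_{ji}. In particular, i yields at least ρ_i v_{ji}.

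(b) If α_j < θ_j, then T_j = ∞ and j is sated.

*Proof.* Part (a) is the auction rule. In (b), P_j ≤ α_jV_j < B_j, so (E3) gives T_j = ∞ and (E2) gives the rest. ∎

Let ν[a,b] be the measure consisting of a unit atom at a and density ds/s on (a,b]. Its mass is 1 + ln(b/a), and

$$\int s\,\mathbf 1[s\le\theta]\,d\nu[a,b](s)=\theta\qquad(a\le\theta\le b).\tag{2}$$

Write ν_T = ν[T_min, T_max] and ν_β = ν[β_min, β_max]. For a profile r define

$$D_r(s)=\frac1{1-\varepsilon}\sum_k\mathrm{Rev}_k(s^-,r_{-k}),\qquad D_r^0=\sum_k\mathrm{Rev}_k(0,r_{-k}).$$

In a CCE,

$$\mathbb E\,D_r(s)\le \frac R{1-\varepsilon},\qquad \mathbb E\,D_r^0\le R.\tag{3}$$

**Lemma 3.** Let y be an allocation with p_i < θ_j whenever v_{ji}y_{ji} > 0. For every r and every s in the grid's range,

$$D_r(s)\ge s\sum_{j:\theta_j\ge s}v_j(y).$$

*Proof.* Consider the profile (s⁻, r_{−k}), an impression i ∈ I_k, and a bidder j with θ_j ≥ s and v_{ji}y_{ji} > 0. By Lemma 2(b), either α_j > ρ_i or j is sated. In both cases i yields at least s⁻v_{ji}. Weight these bounds by y_{ji}, use Σ_j y_{ji} ≤ 1, and sum over i and k. ∎

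## 4. Proof of Theorem 1

### The guarantee

Let (y,π) attain W, and fix a profile r.

*Target bidders.* Split v_j(y) = u_j + u′_j, where u_j comes from impressions with p_i < T_j. The gap condition gives

$$(1+\delta)T_ju'_j\le\pi_j\le T_j(u_j+u'_j),$$

so u′_j ≤ u_j/δ. (If δ = ∞, then u′_j = 0 directly.) Hence π_j ≤ (1+1/δ)T_ju_j. By Lemma 3 and (2), these bidders contribute at most (1+1/δ)∫D_r dν_T to W.

*QL bidders* contribute at most D_r(1), by Lemma 3.

*Budget bidders.* A bidder exhausted at r has B_j = P_j. Any other is sated at r, so she pays every floor and

$$B_j=\beta_jV_j\le P_j+\beta_j\sum_{i:p_i<\beta_j}v_{ji}.$$

Sated bidders value disjoint sets of impressions. So Lemma 3 and (2) bound the sum of the last terms by ∫D_r dν_β.

Altogether, for every r,

$$W\le \mathrm{Rev}(r)+(1+1/\delta)\int D_r\,d\nu_T+D_r(1)+\int D_r\,d\nu_\beta .$$

Taking expectations and using (3) gives (1−ε)W ≤ ΛR.

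### The matching instance

Take K ≥ 6 *main* channels. Set

$$q=\tfrac K{K-1},\quad c=1-\tfrac5K,\quad T_{\max}=K^{-2},\quad T_{\min}=T_{\max}/\eta_T,\quad \sigma=T_{\min}/K,\quad\gamma=K^2\eta_\beta .$$

**Ladders.** A *ladder* on [a, aη] has bidders l = 0,…,K with levels θ_l = aη^{l/K}. Their total values are V_l = c(1/θ_l − 1/θ_{l+1}) for l < K, and V_K = c/θ_K. Bidders of value zero are deleted. Then

$$\sum_{\theta_l\ge t}V_l\le\frac{c}{\max\{t,a\}},\qquad \sum_l\theta_lV_l=c\,h(\eta),\tag{4}$$

where h(η) = 1 + K(1−η^{−1/K}), which tends to 1 + ln η as K → ∞.

We use three ladders, listed in increasing order:

1. target bidders on [T_min, T_max], with T_l = θ_l;
2. one QL bidder, on [1,1];
3. budget bidders on [K, Kη_β], with B_l = θ_lV_l.

Each ladder bidder *owns* one private impression of value V_l/K in each main channel. If δ < ∞, an extra channel 0 has one impression for each target bidder l of the first ladder. It has floor (1+δ)T_l and is valued only by l, at V_l/δ. There are no other floors, so the gap is δ.

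**The crowd.** Put w = 1/(Kγ) and z = (K^{−2} − w)/(n−1), with n ≥ 2 so large that z ≤ w/K. The *crowd* consists of n bidders, each with budget 1/n. In each main channel, every member owns a private impression of value (w−z)/n, and one shared impression has value z to every member. A member's total value is 1/(Kn), so her budget fraction is K = β_min.

**Setters.** Each private impression, of value v to its owner, is valued by just one other bidder, its *setter*. She has target T_min, values it at v/K, and values nothing else. (Non-winning price setters also appear in [CKSS].)

**Claim.** Fix any reserves, and label each private impression *high* or *low*. There is an APZ equilibrium in which setters win nothing and an owner with multiplier α pays unit price α on high impressions and max{ρ_i, σ} on low ones.

*Proof.* Every owner will have α ≥ T_min. If i is high and α > ρ_i, give its setter multiplier Kα. Otherwise give her T_min.

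The auction rules then let the owner take all of i if α > ρ_i, any fraction if α = ρ_i, and none if α < ρ_i, at the stated prices. The setter faces unit price at least Kα if α ≥ ρ_i, and at least ρ_i > α otherwise. Both exceed her target, so buying nothing is optimal for her.

Start each ladder bidder at α = θ_l, holding all her impressions with ρ_i ≤ α. This is feasible. The QL bidder stays there. For the others, raise α continuously, pausing at each threshold to raise the corresponding shares from 0 to 1. Stop as soon as her constraint is tight or she is sated. Payment and value are continuous along this path, so she stays feasible.

Move the crowd in the same way with a common multiplier starting at γ. Its members split shared impressions equally, at unit price α. The initial total payment is at most γKw = 1. Stop when it equals 1, which happens because the shared prices grow without bound.

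Each value-maximizing owner now holds a bundle that is cheapest-first in unit price, and is sated or has a tight constraint. For a target bidder, everything not held has unit price above her target. So all bundles are optimal. ∎

**The selection.** Take any fine grid containing 1/K. Use the equilibria just constructed, with these labels:

- If all main reserves equal 1/K, only the crowd's private impressions are high.
- If exactly one main reserve differs from 1/K, that channel's impressions are low and all others are high.
- If all reserves are 0, all impressions are high, except that the target ladder's are low when δ < ∞.
- At other profiles, the labels are arbitrary.

Let r° have all main reserves 1/K, and reserve 0 on channel 0.

**Revenue at r°.** Target bidders buy nothing, whatever channel 0 posts. The crowd pays γw = 1/K to each main channel. The QL bidder and the budget ladder pay unit price 1/K on total value at most 2. So every main channel earns at least 1/K, and Rev(r°) ≤ 1 + 2/K.

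**r° is a Nash equilibrium.** Channel 0 cannot gain. Let main channel k deviate to any real s ≥ 0, and put t = max{s, σ}.

A bidder l of the budget ladder pays unit price α on all her impressions outside k. Her budget thus forces α ≤ qθ_l. Likewise the crowd has γ ≤ α ≤ qγ. A target bidder with T_l < s faces only unit prices above her target, so she buys nothing. The QL bidder buys from k only if s ≤ 1. Hence each ladder bidder pays channel k at most tV_l/K, and nothing unless t ≤ qθ_l.

The crowd spends at least (K−1)/K outside k, so it pays k at most 1/K. It also pays k at most tw + qγz. Therefore

$$K\cdot\mathrm{Rev}_k\le t\sum_{l:\,q\theta_l\ge t}V_l+\min\Big\{1,\ \frac t\gamma+\frac qK\Big\},$$

where the sum runs over all three ladders.

If the sum is empty, the right side is at most 1. Otherwise t ≤ qKη_β, so the last term is at most 2q/K. By (4), the first ladder appearing in the sum contributes at most qc. Each of the at most two later ladders starts at a level at least Kt/q, so it contributes at most q/K. The total is at most q(c + 4/K) = 1. No deviation is profitable.

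**Revenue at zero reserves.** The crowd pays 1. The QL bidder and each bidder of the budget ladder pay θ_lV_l, as do the bidders of the target ladder if δ = ∞.

If δ < ∞, target bidder l buys value V_l at unit price σ. She uses her slack to buy value (1 − σ/T_l)V_l/δ from channel 0, and is then target-tight. Since σ/T_l ≤ 1/K,

$$\mathrm{OPT}\ge1+c\Big[\Big(1+\frac{1-1/K}{\delta}\Big)h(\eta_T)+1+h(\eta_\beta)\Big].$$

As K → ∞, the right side tends to Λ and Rev(r°) tends to 1. ∎

## 5. Proof of Theorem 2

With both constraints, Lemma 3 is too weak. A bidder may have β_j far below T_j. A deviation by one channel may then lead her to exhaust her budget elsewhere and bid far below her target. Different deviations may affect different bidders. The next lemma handles all of them at once.

There are no floors in this section. For a set S of bidders, write B(S) = Σ_{j∈S} B_j, and similarly for other quantities.

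Fix a profile r, with thresholds ρ_i. For a set Y of bidders and a positive vector a, put

$$m_i^Y(a)=\max\{a_jv_{ji}: j\in Y,\ a_j>\rho_i\},\qquad m^Y(a)=\sum_i m_i^Y(a),$$

with max ∅ = 0.

**Lemma 4.** Let Y consist of bidders with finite budgets and targets, and let 0 < τ_j ≤ T_j for j ∈ Y. There are 0 < a_j ≤ τ_j and 0 ≤ f_j ≤ B_j such that:

(i) f(Y) = m^Y(a), and f(Y) + Σ_{j∈Y} B_j ln(τ_j/a_j) ≤ m^Y(τ).

(ii) Let α′ be any bidding equilibrium at a profile that agrees with r outside channel k. Then the set S = {j ∈ Y : α′_j < a_j} pays channel k at least B(S) − f(S).

*Proof.* Drop the superscript Y. The function

$$\Phi(a)=m(a)+\sum_{j\in Y}B_j\ln(\tau_j/a_j)$$

is lower semicontinuous on ∏(0,τ_j], because the condition a_j > ρ_i is strict. It tends to infinity when a coordinate tends to 0. So it has a minimizer a, and Φ(a) ≤ Φ(τ) = m(τ).

For each i with m_i(a) > 0, let H_i be the set of bidders attaining the maximum that defines m_i(a). Take any S ⊆ Y and multiply its coordinates by 1−t, for small t > 0. No m_i increases. If H_i ⊆ S, then m_i falls by at least t·m_i(a). Minimality gives

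$$t\sum_{i:H_i\subseteq S}m_i(a)\le B(S)\ln\frac1{1-t}.$$

Letting t → 0 shows that Σ_{i:H_i⊆S} m_i(a) ≤ B(S) for every S. By the max-flow min-cut theorem, each amount m_i(a) can be split among H_i so that bidder j is charged a total f_j ≤ B_j. This proves (i).

For (ii), every member of S has α′_j < T_j, so she is exhausted. Suppose j ∈ S wins part of an impression i ∉ I_k. Then a_j > α′_j ≥ ρ_i, so her bid is strictly below m_i(a).

A bidder ℓ ∈ H_i∖S would have α′_ℓ ≥ a_ℓ > ρ_i. She would always participate with a bid of at least m_i(a), so j could not win. Hence H_i ⊆ S.

Thus S pays at most m_i(a) for i, and all of m_i(a) was charged to S. So S spends at most f(S) outside channel k, and the rest of B(S) goes to k. ∎

Now let (y,π) attain W. Let (α, x, P) be the equilibrium selected at r. Let N be the set of value maximizers with T_j ≤ β_j. By Lemma 2(b), they have multipliers at least T_j in every equilibrium. Partition the other value maximizers into:

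- C, those exhausted at r;
- U, those sated but not exhausted at r;
- Z, the rest.

As in Section 4, the bidders in C and U and the QL bidders together contribute at most

$$P(C)+\int D_r\,d\nu_\beta+D_r(1)\tag{5}$$

to W. It remains to bound π(Z ∪ N). Members of Z have finite budgets and targets, α_j ≥ T_j, and P_j = T_jv_j(x).

**Step 1: bounding m^Z(T).** This is the charging argument of [ABM]. If j attains m_i^Z(T) > 0, Lemma 2(a) shows that T_jv_{ji} is at most T_jv_{ji}x_{ji} plus the revenue from i. Summing over i,

$$m^Z(T)\le P(Z)+\mathrm{Rev}(r).\tag{6}$$

**Step 2: two applications of Lemma 4.** Apply the lemma to Z with τ = T, obtaining (a,f). Let X be the set of j ∈ Z whose multiplier is below a_j at some profile (0, r_{−k}). Since each B_j − f_j is nonnegative, summing (ii) over k gives

$$B(X)\le f(X)+D_r^0.$$

Apply the lemma again to Y = Z∖X with τ = a, obtaining (b,f′). We have m^Y(a) ≤ m^Z(T). Adding the two inequalities (i) gives

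$$B(X)+\sum_{j\in Y}\big[B_j\ln(T_j/b_j)+f'_j\big]\le D_r^0+2m^Z(T).\tag{7}$$

Put g_j = B_j − f′_j on Y. On N put b_j = T_j and g_j = ∞. Let G = Y ∪ N and G′ = {j ∈ G : b_j ≥ T_j/e}.

For j ∈ Y∖G′ we have π_j ≤ B_j ≤ B_j ln(T_j/b_j). For j ∈ Y ∩ G′,

$$\pi_j=\Big(1-\frac{b_j}{T_j}\Big)\pi_j+\frac{b_j}{T_j}\pi_j\le B_j\ln\frac{T_j}{b_j}+f'_j+\min\{g_j,\,b_jv_j(y)\}.$$

For j ∈ N we have π_j ≤ b_jv_j(y). With (7), these give

$$\pi(Z\cup N)\le D_r^0+2m^Z(T)+\sum_{j\in G'}\min\{g_j,\,b_jv_j(y)\}.\tag{8}$$

If G is empty, the last sum vanishes and Steps 3 and 4 are unnecessary.

**Step 3: removing overlaps.** For each impression i, choose a *leader* j ∈ G maximizing b_jv_{ji}. Let L_{jk} be j's total value for the impressions she leads in channel k, and let L_j = Σ_k L_{jk}.

At the profile (0, r_{−k}), every j ∈ G has multiplier at least b_j > 0. So each i ∈ I_k yields at least b_ℓv_{ℓi} for every non-leader ℓ ∈ G. Hence the non-leader terms b_ℓv_{ℓi}y_{ℓi} sum to at most D_r^0, and

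$$\sum_{j\in G'}\min\{g_j,\,b_jv_j(y)\}\le D_r^0+\sum_{j\in G'}\min\{g_j,\,b_jL_j\}.\tag{9}$$

**Step 4: collecting from the leaders.** For j ∈ G choose u_j ∈ [0,1] with u_jb_jL_j = min{g_j, b_jL_j}. Consider the equilibrium α′ at (s⁻, r_{−k}), and let S = {j ∈ Y : α′_j < b_j}. By Lemma 4(ii), S pays channel k at least

$$g(S)\ge s^-\sum_{j\in S:\,b_j\ge s}u_jL_{jk}.$$

Now take j ∈ G∖S with b_j ≥ s. Then α′_j ≥ b_j > s⁻, so each impression i ∈ I_k that she leads yields at least s⁻v_{ji}. None of this money comes from S, because any ℓ ∈ S who values i bids

$$\alpha'_\ell v_{\ell i}<b_\ell v_{\ell i}\le b_jv_{ji}\le\alpha'_jv_{ji}.$$

So the two amounts add. Summing over k gives

$$D_r(s)\ge s\sum_{j\in G':\,b_j\ge s}u_jL_j.$$

Let ν′ = ν[T_min/e, T_max]. By (2),

$$\sum_{j\in G'}\min\{g_j,\,b_jL_j\}\le\int D_r\,d\nu'.\tag{10}$$

**Conclusion.** Combine (5), (6) and (8)–(10), using P(C) + 2P(Z) ≤ 2Rev(r). For every r,

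$$W\le4\,\mathrm{Rev}(r)+2D_r^0+\int D_r\,d\nu'+D_r(1)+\int D_r\,d\nu_\beta .$$

The measures do not depend on r. By (3),

$$(1-\varepsilon)W\le\big[4+2+(2+\ln\eta_T)+1+(1+\ln\eta_\beta)\big]R.\qquad∎$$

## 6. Proof of Theorem 3

### Part (a)

The grid has a point above β_max. If all channels post it, no budget bidder can afford to be sated, so all are exhausted. Hence the budgets sum to at most OPT.

Next apply Lemma 3 at r = (s⁻,…,s⁻), where D_r(s) ≤ OPT/(1−ε). By (2), the target bidders contribute at most (1 + ln η_T)OPT/(1−ε) to W. The QL bidders contribute at most OPT/(1−ε). Adding the three bounds proves (a).

### Part (b): the guarantee

Define

$$\psi(s,\beta)=\min\{s,\ (K\beta-(K-1)s)_+\}.$$

Since (K−1)(q−1) = 1, direct integration gives

$$\int\psi(s,\beta)\,d\nu[a,b](s)=\kappa\beta\quad(a\le\beta\le b/q),\qquad\int_0^\infty\psi(s,\beta)\frac{d\beta}{\beta^2}=\kappa\quad(s>0).\tag{11}$$

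Fix r and a bidder j who is sated at r. Let V_{jk} be her total value in channel k. Suppose k deviates to t.

If she is then sated or has multiplier above t, the impressions she values in k yield at least tV_{jk}. Otherwise she is exhausted and spends at most t(V_j − V_{jk}) elsewhere. So these impressions always yield at least

$$\min\{tV_{jk},\ B_j-t(V_j-V_{jk})\}.$$

The difference of the two terms is tV_j − B_j, which does not depend on k. As revenues are nonnegative, their sum over k is at least V_jψ(t,β_j).

Sated bidders value disjoint sets, and ψ(s⁻,β) ≥ (1−ε)ψ(s,β). Hence

$$D_r(s)\ge\sum_{j\text{ sated at }r}V_j\,\psi(s,\beta_j).$$

All other bidders are exhausted at r. So (11) gives

$$W\le\mathrm{Rev}(r)+\frac1\kappa\int D_r\,d\nu[\beta_{\min},q\beta_{\max}].$$

Now apply (3).

### Part (b): the matching instance

Put ζ = 1/ln η and H = ζη/(K+1). Take η so large that ζ ≤ 1 and H > q.

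**Weights.** Let μ have density β^{−2} on [q,H] and an atom at 1 of mass κ − 1/q + 1/H. This mass is positive since κ > 1, and the total mass of μ is κ.

We have ∫ψ(s,β)dμ(β) ≤ κ for every s ≥ 1. For s ≥ q, the atom contributes nothing and (11) applies. On [1,q] the integral is affine in s, equals κ at s = 1, and is at most κ at s = q.

Also ∫β dμ > ln(H/q), and ψ is nondecreasing in β. Rounding β down finely therefore gives finitely many β_j ∈ [1,H] and w_j > 0 with

$$\sum_jw_j=\kappa,\qquad\sum_jw_j\psi(s,\beta_j)\le\kappa\ \ (s\ge1),\qquad\sum_jw_j\beta_j\ge\ln(H/q).\tag{12}$$

**Components.** Build a separate component for each j.

- A *main bidder* has budget Kβ_jw_j. She values one *main impression* in each channel at w_j.
- For each channel k, a *helper* h_k has budget ζw_j. She values the component's main impressions outside k at w_j. She also values a private impression in channel k at 2ζw_j.

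The helpers' budget fractions lie in [ζ/(K+1), 1], so η_β ≤ η. Take any fine grid containing 1.

All bidders interested in an impression value it equally. Withdrawal at the threshold therefore changes no price, and each bidder holds a cheapest-first bundle. So every bidding equilibrium of this instance is an APZ equilibrium.

**All reserves equal to 1.** Whenever r_k = 1, helper h_k has multiplier at most 1, since otherwise she must buy her whole private impression and overspend.

So at the all-ones profile each main bidder faces unit price 1. By (E2) and β_j ≥ 1, she buys all her impressions. The helpers then exhaust their budgets on their private impressions. Each channel earns (1+ζ)κ.

**Deviations.** Let channel k deviate to s, and consider one component. All helpers other than h_k still have multipliers at most 1.

If s ≤ 1, the main impression in k yields at most w_j and the private one at most ζw_j. There is no gain.

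If s > 1, only the main bidder can buy the main impression in k, and she pays unit price s. If she buys none of it, the component pays k at most ζw_j.

Otherwise her multiplier is at least s. Then h_k's multiplier is also at least s, since otherwise h_k would win nothing, contradicting (E2). The other K−1 main impressions are thus fully sold to these two bidders, at prices at least sw_j. So the component pays k at most

$$\min\{sw_j+\zeta w_j,\ K\beta_jw_j+\zeta w_j-(K-1)sw_j\}.$$

In both cases it pays k at most w_j(ζ + ψ(s,β_j)). By (12), channel k earns at most (1+ζ)κ. The all-ones profile is therefore a Nash equilibrium under every selection.

**The ratio.** A common reserve above β_max collects all budgets, so OPT ≥ K ln(H/q). Hence

$$\frac{\mathrm{OPT}}{R}\ge\frac{\ln(H/q)}{(1+\zeta)\kappa}\ge\frac{\ln(H/q)-1}{\kappa}\ge\frac{\ln\eta-\ln\ln\eta-\ln(K+1)-2}{\kappa}.\qquad∎$$
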